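# Online Algorithms for Subadditive Santa Claus and Welfare Maximization

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the allocation of $m$ indivisible items, arriving in random order, to $n$ agents. For additive valuations, Hajiaghayi, Khani, Panigrahi and Springer showed that the Santa Claus (max-min) objective can be nearly optimized online when the optimum is large. We consider arbitrary monotone *subadditive* valuations, revealed only on the items seen so far. For $n\le m$, we show that the optimal competitive ratio for social welfare is $\Theta(\log m)$. If items have value at most one and the optimal allocation gives every agent $\Omega(\log m\log n)$, then the optimal ratio is also $\Theta(\log m)$ for Nash welfare, and for the Santa Claus objective when any fixed fraction of the agents may be excluded. With no agent excluded, our ratio is $O(\log m\log n)$. We also obtain the optimal ratio $\Theta(\log m)$ for the subadditive secretary problem under a downward-closed constraint that is revealed online.

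## 1 Introduction

Fair division asks how to share items among agents who value them differently. In the *Santa Claus problem* [2], agent $i$ has a valuation $f_i$ on sets of items, and we seek disjoint bundles $A_1,\dots,A_n$ maximizing $\min_i f_i(A_i)$. Replacing the minimum by the geometric mean gives *Nash welfare*, and replacing it by the sum gives *social welfare*.

In applications such as advertising, items must be given away as they appear. Hajiaghayi, Khani, Panigrahi and Springer [8] proved that an adversarial arrival order then costs a factor of $n$ in the Santa Claus objective. They also proved that a random order costs almost nothing, provided that the valuations are additive and the optimum is large.

Additivity is a serious restriction. Suppose that an advertiser will run one of many possible campaigns, and that each impression is useful to only some of them. An impression is then valuable only if suitable ones follow. Agents also compete for items before anyone knows which campaigns can be completed. We ask what random order achieves when the valuations are only assumed to be subadditive.

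**Definition 1.1 (Valuations).** A monotone set function with $f(\emptyset)=0$ is *subadditive* if $f(A\cup B)\le f(A)+f(B)$ for all $A,B$. It is *XOS* if it is a maximum of nonnegative additive functions. Every XOS function is subadditive.

**Definition 1.2 (Random-Order Input).** An adversary fixes the instance, and the items arrive in uniformly random order. The algorithm knows $m$ and $n$. It may evaluate the valuations only on sets of items that have arrived.

An algorithm is *$c$-competitive* if its expected objective value is at least $\mathrm{OPT}/c$. We do not restrict running time. Logarithms are to base 2.

### 1.1 Problem Definition

It is convenient to work with a more general *selection problem*. Each item offers a set of *options*, and at most one of them may be accepted when the item arrives. A *state* is a set of options from distinct items, and it *uses* those items. The accepted state must belong to a downward-closed family of feasible states, and we maximize a monotone subadditive function $f$ of it. Both $f$ and feasibility can be queried only on options that have arrived. We write $N\ge\max(m,16)$ for a known bound on the total number of options, and $S+e$ for $S\cup\{e\}$.

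Social welfare is the case in which item $j$ offers the options "give $j$ to agent $i$", so that $N=\max(mn,16)$. The subadditive secretary problem is the case of one option per item.

### 1.2 Our Contributions

Our first result needs no assumption on the optimum.

**Theorem 1.3 (Random Order: Welfare).** The selection problem has an $O(\log N)$-competitive algorithm. In particular, social welfare with subadditive valuations has an $O(\log mn)$-competitive algorithm.

For the fair objectives we assume a large optimum. Some such assumption is needed even in the additive case [8].

**Theorem 1.4 (Random Order: Fairness).** There is a constant $C$ such that the following holds. Suppose that $2\le n\le m$, that the valuations are subadditive, and that single items have value at most 1. For either objective below, suppose that some optimal allocation gives every agent at least $C\log m\log n$. Then an online algorithm achieves the following with probability at least $1-1/m$.

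- (a) *Santa Claus.* Every agent receives $\Omega(\mathrm{OPT}/(\log m\log n))$. Moreover, for all $\gamma\in(0,1)$ simultaneously, all but $\gamma n$ agents receive $\Omega(\mathrm{OPT}/(\log m\,\log^2(2/\gamma)))$.
- (b) *Nash welfare.* The geometric mean of the values is $\Omega(\mathrm{OPT}/\log m)$.

In contrast with the additive case, a very large optimum does not remove the factor $\log m$.

**Theorem 1.5 (Random Order: Impossibility Result).** For infinitely many $m$ there are $n\le m$, a value $V\ge m^{1/3}$, and a distribution over XOS instances with item values at most 1, with the following property. For every online algorithm, with probability $1-o(1/\log m)$, some allocation gives every agent at least $V$, while the algorithm gives the agents $O(V/\log m)$ on average.

The average bounds the minimum and the geometric mean. By Markov's inequality it also bounds every fixed quantile up to a constant. The same construction gives $\Omega(\log m)$ for the secretary problem. Table 1 summarizes the results for $n\le m$.

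**Table 1: Competitive ratios for subadditive objectives in random order**

| Objective | Large optimum assumed | Upper bound | Lower bound |
|---|---|---|---|
| Social welfare | no | $O(\log m)$ | $\Omega(\log m)$ |
| Secretary, downward-closed constraint | no | $O(\log m)$ | $\Omega(\log m)$ |
| Nash welfare | yes | $O(\log m)$ | $\Omega(\log m)$ |
| Santa Claus, fixed fraction excluded | yes | $O(\log m)$ | $\Omega(\log m)$ |
| Santa Claus, all agents | yes | $O(\log m\log n)$ | $\Omega(\log m)$ |

The usual way to handle a subadditive function is to approximate it by an XOS function, which already costs a factor $\Theta(\log m)$ [4]. We avoid this step by introducing a game in which an opponent may block $O(\log N)$ options for each option accepted so far. We show that every such game that can be won offline can also be won online, even when its goal is unknown in advance. We then show directly from subadditivity that a goal of value $\Omega(\mathrm{OPT}/\log N)$ can be won offline.

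### 1.3 Related Work

For the offline additive Santa Claus problem, see Bansal and Sviridenko [2] and Chakrabarty, Chuzhoy and Khanna [6]. Chen, Feng, Hu, Li and Zhang [7] recently gave an offline polynomial-time $O(\sqrt n)$-approximation for subadditive valuations with demand queries. Approximating XOS welfare within $m^{1/2-\varepsilon}$ needs exponentially many value queries even offline [11]. Hence no algorithm with the guarantee of Theorem 1.3 can be efficient in our query model.

**Online Assignment.** For submodular welfare in random order, the greedy algorithm beats ratio 2 [5, 9]. For secretary problems with downward-closed constraints, Babaioff, Immorlica and Kleinberg [1] proved a lower bound of $\Omega(\log m/\log\log m)$. Their bound holds even when the constraint is known in advance, whereas ours uses a constraint that is revealed online. Bateni, Hajiaghayi and Zadimoghaddam [3] gave an $O(\sqrt m)$-competitive algorithm for the subadditive secretary problem with a cardinality constraint.

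The closest work is that of Rubinstein and of Rubinstein and Singla. Rubinstein [12] obtained ratio $O(\log m)$ for downward-closed constraints with additive 0/1 values. Rubinstein and Singla [13] obtained $O(\log m\log^2 r)$ for the subadditive secretary problem, where $r$ is the size of the largest feasible set. They later removed the extra logarithm caused by non-binary values [14]. Passing from there to subadditive objectives through XOS functions still loses a second logarithm.

We borrow two ideas from this line of work. From [12] we take a potential based on the probability of completing the current solution, which loses a polynomial factor per acceptance, together with a union bound over accepted sets. From [14] we take the principle that large decisions must precede small ones, which guides our lower bound.

## 2 Online Algorithm in the Random Order Model

Since $m$ is known, we may give the items independent uniform arrival times in $[0,1]$, by drawing $m$ times and sorting them. The items that arrive before time $1/2$ form the *pool* $P$, which we only observe. Items that arrive after time $3/4$ are *late*. Let $b_0=\lceil10^4\log N\rceil$.

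A *game* consists of a family $\mathcal G$ of *goal* states and integers $h\ge1$ and $b\ge b_0$. Its threshold at state $S$ is
$$a(S)=b\,(|S|+h).$$
The algorithm can test membership in $\mathcal G$ only for states whose options have arrived.

**Definition 2.1.** Let $W$ be a set of items and let $d\ge0$ be an integer. By backward induction on $|S|$, call a state $S$ *$(W,d)$-winning* if either

- $S\in\mathcal G$, or
- at least $a(S)-d$ items of $W$, unused by $S$, offer an option $e$ such that $S+e$ is $(W,d)$-winning.

The *deficiency* $d(S,W)\le a(S)$ is the least $d$ for which $S$ is $(W,d)$-winning. The game is *rich* if $\emptyset$ is $([m],0)$-winning when $b$ is replaced by $8b$.

The algorithm measures its position by the potential
$$Z(S)=\mathbb E_W\big[2^{-d(S,W)}\big],\qquad W\text{ a uniformly random subset of }P.$$
Computing $Z(S)$ involves only $S$ and the pool.

> **Algorithm 1: Play a game.** Start with $S=\emptyset$ at a given time $\tau\ge1/2$. When an item arrives and offers an option $e$ with $Z(S+e)\ge Z(S)/N^2$, accept one such option and add it to $S$. Stop when $S\in\mathcal G$ or the allotted time ends.

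Call an unused item *acceptable at $S$* if it offers such an option.

### 2.1 Algorithm Analysis

**Theorem 2.2.** Fix a collection of games, independent of the arrival order, with at most $N^{2h}$ games for each value of $h$. There is an event $\mathcal E$ of probability at least $1-1/N$ with the following properties.

- (a) On $\mathcal E$, every rich game in the collection has $Z(\emptyset)\ge1/2$.
- (b) Fix $[\tau,\tau+\delta]\subseteq[1/2,3/4]$. Suppose that at time $\tau$ we choose, based on the past, a game from the collection with $Z(\emptyset)\ge1/2$ and $\delta b\ge b_0/12$. The probability that $\mathcal E$ holds and Algorithm 1 has not reached a goal by time $\tau+\delta$ is at most $N^{-3}$.

We need three elementary properties, which are proved in Appendix A.

**Lemma 2.3.**

- (a) For $j\in W$ we have $d(S,W)\le d(S,W-j)\le d(S,W)+1$. The first inequality is an equality if $S$ uses $j$.
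- (b) If $S\notin\mathcal G$, then at least $a(S)-d(S,W)$ unused items of $W$ offer an option $e$ with $d(S+e,W)\le d(S,W)$.
- (c) If $d(S,W)<a(S)$, then $S$ is contained in a goal state.

The danger is that the potential overfits the pool, so that no future item is acceptable. The next lemma rules this out for all states at once.

**Lemma 2.4.** With probability at least $1-N^{-3}$, the following holds for every game in the collection and every state $S\notin\mathcal G$. If $Z(S)\ge N^{-2(|S|+h)}$, then at least $a(S)/25$ late items are acceptable at $S$.

*Proof.* Fix a game and a state $S\notin\mathcal G$. Write $k=|S|+h$, $a=a(S)$, $Z=Z(S)$ and $d(W)=d(S,W)$. Note that $a\ge10^4k\log N$. Define
$$U(W)=\{j\notin W:\ j\text{ is unused and offers some }e\text{ with }d(S+e,W)\le d(W)\}.$$
Let $X(W)$ and $Y(W)$ count the pool items and the late items of $U(W)$, respectively.

*Step 1: $U(W)$ is split evenly.* Draw the arrival times and $W$ together, and condition on $W$. The set $U(W)$ is then fixed. Each of its items is independently in the pool, late, or neither, with probability $1/3$ each. Therefore
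$$\mathbb E\big[(3/2)^{X-2Y}\mid W\big]=\Big(\frac{3/2+4/9+1}{3}\Big)^{|U(W)|}\le1.$$
It follows that $\Pr[X>2Y+a/8]\le(2/3)^{a/8}\le N^{-20k}$. By Markov's inequality, except with probability $N^{-10k}$ over the arrival times,
$$\Pr_W[X>2Y+a/8]\le N^{-10k}.\tag{1}$$
The number of pairs (game, state) with a given $k$ is at most $\sum_{h\le k}N^{2h}N^{k-h}\le N^{3k}$. Hence (1) holds for all pairs with probability at least $1-N^{-3}$. Fix such arrival times, and assume $Z\ge N^{-2k}$.

*Step 2: $U(W)$ contains many pool items.* Let $j\in W$ and $e$ be as in Lemma 2.3(b). By Lemma 2.3(a),
$$d(S+e,W-j)=d(S+e,W)\le d(W)\le d(W-j),$$
so $j\in U(W-j)$. The sets $W$ and $W-j$ are equally likely, and $2^{-d(W-j)}\ge2^{-d(W)}/2$. Counting the pairs $(W,j)$ gives
$$\mathbb E_W[2^{-d}X]\ \ge\ \tfrac12\,\mathbb E_W[2^{-d}(a-d)]\ \ge\ \tfrac Z2\big(a-\log(1/Z)\big)\ \ge\ \tfrac{Za}4.$$
The middle step is Jensen's inequality for the concave function $y\log(1/y)$.

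*Step 3: many late items are acceptable.* By (1) and $X\le N$,
$$2\,\mathbb E_W[2^{-d}Y]\ \ge\ \tfrac{Za}4-\tfrac{Za}8-N^{1-10k}\ \ge\ \tfrac{Za}{10}.$$
For an item $j$, let $p_j=\mathbb E_W[2^{-d}\mathbf 1(j\in U(W))]/Z$, which lies in $[0,1]$. The values $p_j$ of the late items sum to at least $a/20$. So at least $a/20-1\ge a/25$ late items have $p_j\ge1/N$.

For such an item, the definition of $U$ gives $\sum_eZ(S+e)\ge p_jZ\ge Z/N$, where $e$ ranges over its options. There are at most $N$ options, so the item is acceptable. ∎

*Proof of Theorem 2.2.* Consider a rich game and a non-goal state $S$ that is $([m],0)$-winning for parameter $8b$. At least $8a(S)$ items witness this. Over both the arrival times and $W$, each item lies in $W$ independently with probability $1/4$. By a Chernoff bound, fewer than $a(S)$ witnesses lie in $W$ with probability at most $e^{-a(S)/4}$.

By the count of pairs in Step 1, the probability that this happens for some game and state is at most $N^{-3}$. When it does not happen, backward induction gives $d(\emptyset,W)=0$ for every rich game. By Markov's inequality, all rich games have $Z(\emptyset)\ge1/2$ except with probability $2N^{-3}$.

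Let $\mathcal E$ be the intersection of this event with the event of Lemma 2.4. This proves (a).

For (b), every state visited by Algorithm 1 satisfies
$$Z(S)\ge\tfrac12N^{-2|S|}\ge N^{-2(|S|+h)}.\tag{2}$$
On $\mathcal E$, the following condition therefore holds throughout the run: at least $b(|S|+1)/25$ items that have not yet arrived are acceptable.

For a fixed instance, whether this condition holds is determined by the past. Each item that has not yet arrived has arrival rate $1/(1-t)\ge1$ at time $t$. While the condition holds, the $s$-th acceptance thus occurs at rate at least $bs/25$. There are at most $m$ acceptances.

Consequently the probability in (b) is at most $\Pr[\Theta>\delta]$, where $\Theta$ is a sum of independent exponential variables with rates $bs/25$ for $s=1,\dots,m$. We have
$$\mathbb E\,e^{b\Theta/50}=\prod_{s=1}^m\frac{2s}{2s-1}\le2m.$$
Hence $\Pr[\Theta>\delta]\le2m\,e^{-b_0/600}\le N^{-3}$. ∎

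### 2.2 Subadditive Goals Are Rich

The next lemma is the only place where subadditivity is used. It treats $h$ agents at once.

**Lemma 2.5.** Let $T$ be a state partitioned into $T_1,\dots,T_h$. Let $f_i$ be monotone and subadditive on subsets of $T_i$, with singleton values at most $\mu$. Let $v_1,\dots,v_h>0$ satisfy
$$f_i(T_i)\ge600\,b\,(v_i+25\mu)\quad\text{for all }i.$$
Suppose that $\mathcal G$ contains every $S\subseteq T$ for which $f_i(S\cap T_i)\ge v_i$ holds for at least $h/2$ indices $i$. Then the game $(\mathcal G,h,b)$ is rich.

*Proof.* Call $S\subseteq T$ *losing* if it is not $([m],0)$-winning for parameter $8b$. Suppose for contradiction that $\emptyset$ is losing. For a losing $S$, let $B(S)$ be the set of $e\in T\setminus S$ such that $S+e$ is not losing. By definition,
$$S\notin\mathcal G\quad\text{and}\quad|B(S)|<8b(|S|+h).\tag{3}$$
We will pack almost all of a large random sample of $T$ into $r=260b$ losing states, which we call *bins*. This will contradict subadditivity. Set $x=1/(16b)$ and $L=\lceil\log N\rceil\le b$.

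*The packing.* For $i\in[h]$ and $s\in[r]$, *stream* $(i,s)$ consists of the *slots* $(i,s,t)$ with $t\in[0,1)$. For each $e\in T_i$, an independent Poisson process of rate $x$ places *tokens* of type $e$ in the slots of each such stream. Almost surely, all tokens have distinct values of $t$. When a stream is *opened*, all its slots get *level* 0.

The bins are filled one after another, each starting from $\emptyset$. Index $i$ is *saturated* in the current bin $S$ once $f_i(S\cap T_i)\ge v_i$. Stream $(i,1)$ is open from the start. The next stream of $i$ is opened after each bin that ends with $i$ unsaturated.

To fill a bin, sweep through the positions $(d,t)$. Here $d$ decreases from $L-1$ to $0$, and $t$ increases for each $d$. At position $(d,t)$, *serve* every slot $(i,s,t)$ of level $d$ whose index $i$ is currently unsaturated, as follows.

- The slot moves to level $d+1$.
- If it holds a token of type $e\notin B(S)$, the token is removed and $e$ is added to $S$.
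- If it holds a token of type $e\in B(S)$, the token is *blocked* and stays in the slot.

Tokens that reach level $L$ are *discarded*. Every bin stays losing, and it always satisfies $f_i(S\cap T_i)\le v_i+\mu$ for every $i$.

For fixed $i$ and $t$, at most one slot $(i,s,t)$ has any given level below $L$. Indeed, if such a slot is served at level $d$, then any such slot at level $d+1<L$ was served earlier in the same sweep. Also, a new stream of $i$ is opened only after all slots of $i$ have left level 0.

*Few tokens are discarded.* Let $n_d$ be the expected number of tokens that are blocked at least $d$ times. Then $n_0\le rx|T|\le rN$. We use the Mecke equation [10, Theorem 4.1]: for a Poisson process $\eta$ with finite intensity measure $\nu$, and a measurable $\varphi\ge0$,
$$\mathbb E\sum_{y\in\eta}\varphi(y,\eta\setminus y)=\int\mathbb E\,\varphi(y,\eta)\,d\nu(y).$$

Insert an extra token of type $e\in T_i$ into slot $(i,s,t)$. As long as it is blocked, it changes nothing else in the packing. So it can be blocked $d+1$ times only if, in the packing *without* it, its slot is served at level $d$ by a bin whose current content $S$ has $e\in B(S)$.

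Let $S_{c,d,t}$ be the content of bin $c$ just before position $(d,t)$. That position serves at most one slot of each index. Hence
$$n_{d+1}\le x\sum_{c=1}^r\int_0^1\mathbb E\,|B(S_{c,d,t})|\,dt.$$
Every token that contributed to $S_{c,d,t}$ was removed at level $d$ or higher, so it had been blocked at least $d$ times. Thus $\sum_c\mathbb E|S_{c,d,t}|\le n_d$. By (3),
$$n_{d+1}\le8bx\,(n_d+rh)=\tfrac12(n_d+rh).$$
Therefore $n_L\le2^{-L}n_0+rh\le2rh$. In expectation, at most $h/12$ indices have more than $24r$ discarded tokens.

*The sample is valuable.* Any $16b$ streams of $i$ together contain each type $e\in T_i$ independently with probability greater than $1/2$. A uniformly random subset of $T_i$ has value at least $f_i(T_i)/2$ with probability at least $1/2$, since either it or its complement has that value.

Split the first $64b$ streams of $i$ into four independent groups. The types in these streams then have value at least $f_i(T_i)/2$ with probability at least $15/16$.

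*The contradiction.* Call $i$ *unlucky* if it has more than $24r$ discarded tokens, or if its first $64b$ streams have value below $f_i(T_i)/2$. Since $1/12+1/16<1/3$, some outcome has fewer than $h/3$ unlucky indices. Fix such an outcome.

By (3), every bin ends with more than $h/2$ indices unsaturated. By averaging, more than $h/3$ indices end unsaturated in at least $r/4=65b$ bins. Choose such an index $i$ that is not unlucky.

Each of these bins advances all open slots of $i$ that are below level $L$. Since $L\le b$, the first $64b$ streams of $i$ reach level $L$. Each of their tokens has therefore been packed or discarded. By subadditivity,
$$f_i(T_i)/2\le r(v_i+\mu)+24r\mu=260\,b\,(v_i+25\mu).$$
This contradicts the hypothesis. ∎

### 2.3 Online Allocation Algorithms

*Proof of Theorem 1.3.* Assume $\mathrm{OPT}>0$, and let $\mu$ be the largest value of a feasible singleton. With probability $1/2$, run the classical secretary algorithm on the best feasible option of each item. This earns $\Omega(\mu)$ in expectation, which suffices if $\mathrm{OPT}\le30000\,b_0\mu$.

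With the remaining probability, consider the games $\Gamma_v$ with $h=1$ and $b=b_0$ whose goals are the feasible states of value at least $v$. At time $1/2$, choose the largest integer power $v$ of two for which $\Gamma_v$ has $Z(\emptyset)\ge1/2$, if one exists. Play $\Gamma_v$ until time $3/4$.

By (2), every visited state has $Z(S)>2^{-a(S)}$. By Lemma 2.3(c), it is contained in a goal state. So the algorithm is always feasible, and the chosen $v$ is at most $\mathrm{OPT}$.

Now suppose $\mathrm{OPT}>30000\,b_0\mu$. Let $v_0$ be the largest power of two not exceeding $\mathrm{OPT}/(1200b_0)$. Lemma 2.5, applied to an optimal state, shows that $\Gamma_{v_0}$ is rich. Apply Theorem 2.2 to the games $\Gamma_v$ for powers of two $v\in[v_0,\mathrm{OPT}]$, of which there are fewer than $N^2$. With probability at least $1-2/N$, the algorithm chooses some $v\ge v_0$ and reaches its goal. ∎

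*Proof of Theorem 1.4.* Let $R=\lfloor\log n\rfloor+1$, and let $\rho_r=\min(r^2,R)$ for $r\in[R]$. For a target vector $u\in[m]^n$, a nonempty set $I$ of agents, and $r\in[R]$, define the game $\Gamma(u,I,r)$ as follows.

- Its parameters are $h=|I|$ and $b=b_0\rho_r$.
- A state is a goal if it gives value at least $u_i/\rho_r$ to at least half of the agents $i\in I$.

This game depends only on the entries of $u$ in $I$. So there are at most $R\,n^hm^h\le N^{2h}$ games for each $h$, and Theorem 2.2 applies to all of them together.

Call $u$ *certified* if $\Gamma(u,I,r)$ has $Z(\emptyset)\ge1/2$ for all $I$ and $r$. At time $1/2$, the algorithm chooses a certified vector. For (a) it maximizes $\min_iu_i$, and for (b) it maximizes $\prod_iu_i$.

It then runs $R$ consecutive rounds, where round $r$ has length $1/(12\rho_r)$. Since $\sum_r1/\rho_r\le\pi^2/6+1<3$, the rounds end by time $3/4$. Let $I_1=[n]$. In round $r$, if $I_r\neq\emptyset$, the algorithm plays $\Gamma(u,I_r,r)$ from the empty state. It obtains $I_{r+1}$ by removing the agents that received at least $u_i/\rho_r$ in this round.

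With probability at least $1-1/N-RN^{-3}\ge1-1/m$, the event $\mathcal E$ holds and every round played reaches its goal. Assume this from now on.

Let $(O_i)$ be the optimal allocation from the hypothesis, and set $u_i^*=\lfloor f_i(O_i)/(15600\,b_0)\rfloor$. For large enough $C$ we have $R\le u_i^*\le m$, and so
$$600\,b_0\rho_r\,(u_i^*/\rho_r+25)\le15600\,b_0u_i^*\le f_i(O_i).$$
By Lemma 2.5, every game $\Gamma(u^*,I,r)$ is rich. Hence $u^*$ is certified. The objective value of the chosen vector $u$ is therefore $\Omega(\mathrm{OPT}/\log m)$.

We have $|I_r|\le2^{1-r}n$, so every agent is removed in some round. An agent removed in round $r$ receives at least $u_i/\rho_r\ge u_i/R$. All but $\gamma n$ agents are removed by round $\lceil\log(1/\gamma)\rceil$. This proves (a).

For (b), the geometric mean of the values is at least the geometric mean of $u$ multiplied by $\exp(-\sum_{r\ge1}2^{1-r}\ln r^2)$. This factor is a positive constant. ∎

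## 3 Random Order Lower Bound

We now prove Theorem 1.5. The instance has $L$ levels of equal total value. To collect many items from one level, an agent must commit to guesses about all lower levels. These guesses make later items from those levels unlikely to be useful.

Let $L$ be a large power of two. Set $M=2^L$, $n=M/4$, and $D_\ell=2^\ell M$ for $\ell\in[L]$. Level $\ell$ has $D_\ell$ *positions*. A *potential item* is a pair $(\sigma,c)$ of a position $\sigma$ and a color $c\in\mathbb Z_M$. The instance consists of a uniformly random half of the potential items. Thus $m=M^2(M-1)$, which is divisible by $L$.

A *plan* $\pi$ assigns an $L$-bit string to every position. Its *level-$\ell$ seed* $s_\ell(\pi)$ records the first $\ell-k$ bits of $\pi(\sigma)$, for every position $\sigma$ of every level $k<\ell$. This seed has at most $\sum_{d\ge1}d\,2^{-d}D_\ell=2D_\ell$ bits, and it determines $s_k(\pi)$ for all $k\le\ell$.

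We encode seeds by a standard random code, whose analysis is in Appendix A.

**Lemma 3.1.** For large $L$ and each $\ell$, there is a map $C_\ell$ from level-$\ell$ seeds to colorings of the level-$\ell$ positions with the following property. For every set $Q$ of at most $4L^2D_\ell$ position–color pairs, fewer than $L^3$ seeds $s$ have $(\sigma,C_\ell(s)_\sigma)\in Q$ for at least $16D_\ell/L$ positions $\sigma$.

Each agent $i$ has an independent uniform *shift* $z_{i\sigma}\in\mathbb Z_M$ for each position. It also has an independent uniform $L$-bit *label* for each potential item. For agent $i$, the *row* of a level-$\ell$ seed $s$ consists of the potential items $(\sigma,C_\ell(s)_\sigma+z_{i\sigma})$ over the positions $\sigma$ of level $\ell$.

A level-$\ell$ item at position $\sigma$ *fits* a plan $\pi$ for agent $i$ if it lies in the row of $s_\ell(\pi)$ and its label equals $\pi(\sigma)$. Define the XOS valuation
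$$f_i(A)=\max_\pi\sum_{\ell=1}^L\frac M{D_\ell}\cdot\#\{\text{level-}\ell\text{ items of }A\text{ that fit }\pi\text{ for }i\}.$$
Single items have value at most $1/2$.

We reveal the codes and shifts to the algorithm in advance. We reveal the identity and labels of each item when it arrives. This information determines the answer to every permitted query.

Below, "with high probability" means with failure probability $e^{-M^{\Omega(1)}}$. We use Hoeffding's inequality, which also holds for sampling without replacement.

**Lemma 3.2.** With high probability, some allocation gives every agent at least $V=LM/4$.

*Proof.* Build a plan for each agent, level by level. The lower levels determine the seed of the current level, and hence one potential item at each position. Set the plan at that position equal to the label of that item.

Given the lower levels, the shifts make the colors of these items independent and uniform, across agents and positions. So each of an agent's items is wanted by no other agent with probability at least $3/4$, independently across positions. With high probability, every agent has at least $2D_\ell/3$ such items at every level $\ell$.

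The random half that forms the instance is independent of these choices. With high probability, it contains at least $D_\ell/4$ of these items for every agent and level. ∎

Call an agent *modest* if the algorithm gives it at most $4L^2D_\ell$ items of each level $\ell$. Level $\ell$ has only $4nD_\ell$ potential items. Hence at most $L\cdot n/L^2=n/L$ agents are not modest.

**Lemma 3.3.** With high probability, every modest agent has value at most $21M$.

*Proof.* Divide the arrival sequence into $L$ equal blocks, and fix an agent. A level-$\ell$ seed becomes *exposed* when the agent first holds $16D_\ell/L$ items of its row. By Lemma 3.1, a modest agent exposes fewer than $L^3$ seeds at each level.

Let $s$ be a level-$\ell$ seed and let $k\le\ell$. Call a potential item of level $k$ *compatible with $s$* if

- it lies in the row of the level-$k$ seed determined by $s$, and
- its label begins with the $\ell-k$ bits that $s$ records for its position.

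Every level-$k$ item that fits $\pi$ is compatible with $s_\ell(\pi)$.

Condition on the history up to the moment when $s$ is exposed. The labels of unseen potential items are still independent and uniform. The remaining arrivals are drawn without replacement from at least $m$ unseen potential items. So each of these arrives in a given block with probability at most $1/L$.

By Hoeffding's inequality, except with probability $\exp(-\Omega(D_k/L^4))$, the number of compatible level-$k$ items that arrive in that block after the exposure is at most
$$\Big(\frac{2^{k-\ell}}L+\frac1{L^2}\Big)D_k.\tag{4}$$
Take a union bound over the agents, the pairs of levels, the blocks, and the first $L^3$ seeds exposed at each level. With high probability, (4) holds for all seeds exposed by modest agents.

Now fix a modest agent and any plan $\pi$. We split the agent's level-$k$ items that fit $\pi$ into three groups, and we sum their value over $k$.

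1. *Items received no later than the exposure of $s_k(\pi)$, or all items if it is never exposed.* There are at most $16D_k/L$ at each level, so their total value is at most $16M$.
2. *Items received after this exposure but in the same block.* By (4) with $\ell=k$, there are at most $2D_k/L$ at each level. Their total value is at most $2M$.
3. *Items received in a later block.* Fix a block containing such items. Let $\ell$ be the highest level for which $s_\ell(\pi)$ was exposed before the block began. All these items have level at most $\ell$ and are compatible with $s_\ell(\pi)$. By (4), their value is at most $M\sum_{k\le\ell}(2^{k-\ell}/L+1/L^2)\le3M/L$. Over all blocks, this is at most $3M$.

The three groups have total value at most $21M$. ∎

Every agent has value at most $LM$. With high probability, the algorithm's average value is therefore at most $21M+LM/L=88V/L$. Since $L=\Theta(\log m)$ and $V\ge m^{1/3}$, this completes the proof of Theorem 1.5. ∎

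For the secretary problem, keep one agent and give the level-$\ell$ items additive value $M/D_\ell$. Call a set feasible if all its items fit a common plan. Every feasible algorithm is then modest, so Lemmas 3.2 and 3.3 again give the lower bound $\Omega(\log m)$.

These results determine the cost of random-order arrivals, up to a constant factor, for four of the five objectives in Table 1. For the Santa Claus objective with no agent excluded, a factor of $\log n$ remains between our bounds. It is also open whether our ratios can be attained in polynomial time with demand queries.

## Appendix

### A Omitted Proofs

*Proof of Lemma 2.3.* Backward induction on $|S|$ shows that a $(W-j,d)$-winning state is $(W,d)$-winning. It also shows that a $(W,d)$-winning state is $(W-j,d+1)$-winning, because deleting $j$ removes at most one witness at each state. If $S$ uses $j$, then $j$ is not a witness at any superset of $S$. This proves (a).

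Part (b) is the definition of a winning state with $d=d(S,W)$.

For (c), apply (b) repeatedly. The threshold increases and the deficiency does not, so a further option exists at every non-goal state reached. Since there are finitely many items, the process ends at a goal state. ∎

*Proof of Lemma 3.1.* Write $D=D_\ell$ and $K=L^3$, and choose all colors $C_\ell(s)_\sigma$ independently and uniformly.

Suppose that distinct seeds $s_1,\dots,s_K$ each agree with some set $Q$ in at least $16D/L$ positions. This gives at least $16L^2D$ incidences with at most $4L^2D$ pairs. So for at least $12L^2D$ pairs $(u,\sigma)$, the color $C_\ell(s_u)_\sigma$ repeats the color at $\sigma$ of an earlier seed in the list.

Given the colors of the earlier seeds, these repetitions occur independently, each with probability at most $K/M$. There are at most $2^{2DK}$ lists of seeds and at most $2^{DK}$ sets of pairs $(u,\sigma)$. The failure probability is therefore at most
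$$2^{3L^3D}\,\big(L^3/2^L\big)^{12L^2D},$$
which is less than 1 for large $L$. ∎
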